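\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\M}{\mathsf{M}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
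\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Relativistic interactions that are limits of local potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
All self-adjoint strong resolvent limits of two- and three-dimensional Dirac operators with smooth multiplicative potentials are determined. They are exactly the operators $H$ that obey the Leibniz rule $[H,f]=-i\alpha\cdot\nabla f$. Consequently, an interaction supported on an arbitrary closed set of measure zero is a limit of potentials concentrating on this set if and only if it has a finite speed of propagation. The limits are also found for purely electrostatic potentials and for every larger linear space of matrix coefficients. The only additional obstructions turn out to be the constant symmetries of the potentials, such as time reversal and chirality.
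\end{abstract}

\maketitle

\section{Introduction}
Let $\Sigma$ be a non-empty closed subset of $\R^n$, $n=2,\,3$, and let $H$ be a self-adjoint operator that acts as the free Dirac operator $D_0$ away from $\Sigma$. Operators of this kind describe $\delta$-shell interactions, quark bags, and graphene quantum dots. To justify $H$ as an idealization of a strong external field, one should prove that
\begin{equation}\label{eq:problem}
H=\lim_{k\to\infty}(D_0+V_k),
\end{equation}
where $V_k$ are smooth hermitian matrix-valued functions whose supports shrink to $\Sigma$. We will find all $H$ for which this is possible. The limit is taken in the strong resolvent sense, which is equivalent to the strong convergence of the time evolutions. No regularity is imposed on $\Sigma$, and the choice $\Sigma=\R^n$ gives the full closure of the set of Dirac operators with smooth potentials.

We will show in Theorem \ref{theo:main} that \eqref{eq:problem} can be achieved if and only if
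\begin{equation}\label{eq:Leibniz}
f\psi\in\Dom H\quad\text{and}\quad H(f\psi)=fH\psi-i(\alpha\cdot\nabla f)\psi
\end{equation}
for all $f\in C_c^\infty(\R^n)$ and $\psi\in\Dom H$. When $\Sigma$ has measure zero, this is equivalent to the finite propagation speed of $\ee^{-itH}$. Thus, causality is the only obstruction. The theorem also tells which fields are needed. Let $m\alpha_0$ be the mass term of $D_0$. Then the $V_k$ can be taken from one of the classes below if and only if, in addition to \eqref{eq:Leibniz}, $H-m\alpha_0$ commutes with the listed maps. Here, $\Theta$ is the time reversal and $\gamma_5$ is the chirality.
\begin{equation}\label{eq:table}
\begin{array}{l|l|c|c}
\text{potentials}&\text{spanned by}&n=2&n=3\\ \hline
\text{electrostatic}&I&\Theta&\Theta,\ \gamma_5\\
\text{electrostatic and Lorentz scalar}&I,\alpha_0&\text{none}&\Theta\\
\text{electromagnetic}&I,\alpha_1,\dots,\alpha_n&\text{none}&\gamma_5\\
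\text{all of these}&I,\alpha_0,\dots,\alpha_n&\text{none}&\text{none}
\end{array}
\end{equation}
For instance, electromagnetic potentials can produce the MIT bag boundary condition in the plane, but not in three dimensions.

So far, problem \eqref{eq:problem} has been treated model by model. For point interactions on the line, see \cite{Seb,Hug,Tus}. For $\delta$-shell interactions, one squeezes a fixed profile in the normal direction and obtains a limit with renormalized coupling constants. Strong resolvent convergence was proved in \cite{MP,CLMT,Zre}. Norm resolvent convergence was proved in \cite{BHS1,BHS2} under a restriction on the coupling, and in \cite{St} for confining shells. These works need $\Sigma$ to be at least $C^2$-smooth. The MIT bag model on certain non-smooth domains was recently obtained as an infinite mass limit \cite{BKMP}. On the other hand, Heriban and Tu\v{s}ek \cite{HT} introduced non-local $\delta$-shell interactions and approximated them by finite-rank operators. Their paper leads one to ask which interactions really require non-local approximations. We will see that theirs do, and that no causal interaction does.

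The necessity of our conditions is easy. For the converse, we regularize finitely many functions from $\Dom H$ and look for one potential that serves all of them. The regularization slightly violates the conservation of the probability current. We let auxiliary one-dimensional Dirac fields of small norm carry the missing current, after which the potential is given by an algebraic formula. The auxiliary fields are then realized inside the original equation as guided modes of thin electrostatic waveguides.

Absorbing a defect into a sum of squares of oscillating terms is the idea of Nash \cite{Nash}, brought to conservation laws by De Lellis and Sz\'ekelyhidi \cite{DS}. Zero-energy modes of electrostatic waveguides and superlattices are known from the physics of graphene \cite{HRP,BF}, and the method of two-scale expansions is standard \cite{BLP}. A closure problem of the same type was solved for diffusion functionals by Camar-Eddine and Seppecher \cite{CS}; there, non-local limits do occur.

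Section \ref{sec:prelim} fixes the notation and describes the symmetries. In Section \ref{sec:local}, we derive the necessary conditions, relate them to causality, and give examples. Section \ref{sec:osc} contains two homogenization results, which are used in Section \ref{sec:approx} to prove the main theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We put $N:=2$ for $n=2$ and $N:=4$ for $n=3$. The Frobenius norm of a matrix is denoted by $|\cdot|$, and the $L^2(\R^n)$-norm of a vector- or matrix-valued function by $\|\cdot\|$. The inner product $\langle\cdot,\cdot\rangle$ is linear in the second argument. Operators act on matrix-valued functions column by column. The mean value of a periodic function $g$ is $\M(g)$. We write $\Sigma_\eps:=\{x\in\R^n\mid\dist(x,\Sigma)<\eps\}$. Finally, $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices and $\HH$ is the real span of $I,i\sigma_1,i\sigma_2,i\sigma_3$, i.e., the algebra of quaternions.

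\subsection{Free Dirac operator}
For $n=2$, let $\alpha_1=\sigma_1$, $\alpha_2=\sigma_2$, $\alpha_0=\sigma_3$. For $n=3$, let
\[
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix}\ (j=1,2,3),\qquad
\alpha_0=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
\gamma_5=\begin{pmatrix}0&I\\I&0\end{pmatrix}.
\]
It will be convenient to use $c_j:=-i\alpha_j$ and $c_\omega:=\sum_{j=1}^n\omega_jc_j$ for $\omega\in\R^n$. Then
\[
c_\omega^*=-c_\omega,\qquad c_\omega c_\nu+c_\nu c_\omega=-2(\omega\cdot\nu)I,
\]
and $c_1c_2c_3=-\gamma_5$ for $n=3$. The expression $\cD:=\sum_{j=1}^nc_j\partial_j$ defines a self-adjoint operator $D$ in $L^2(\R^n;\C^N)$ with the domain $H^1(\R^n;\C^N)$. Given $m\in\R$, we put
\[
D_0:=D+m\alpha_0,\qquad S:=D_0\restriction C_c^\infty(\R^n\setminus\Sigma;\C^N).
\]
If $H\supset S$ is self-adjoint and $\psi\in\Dom H$, then
\begin{equation}\label{eq:action}
H\psi=(\cD+m\alpha_0)\psi\quad\text{as distributions on }\R^n\setminus\Sigma.
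\end{equation}
For $\Sigma=\R^n$, the condition $H\supset S$ is void.

\subsection{Classes of potentials and their symmetries}
Throughout the paper, $\cV$ is a real linear space of hermitian $N\times N$ matrices with $I\in\cV$. Let $\cA$ be the \emph{real} algebra generated by $\cV$ and $c_1,\dots,c_n$, and let $\cA_h$ be the set of its hermitian elements. By a \emph{symmetry} of $\cV$ we mean an $\R$-linear map of $\C^N$ that commutes with all elements of $\cA$. The symmetries form an algebra $\cK$ and act on functions pointwise. Since $\cA$ is closed under taking adjoints, the double commutant theorem says that
\begin{equation}\label{eq:bicomm}
\text{a matrix belongs to $\cA$ if and only if it commutes with all }K\in\cK.
\end{equation}
An operator $H$ is said to commute with $\cK$ if $KH\subset HK$ for all $K\in\cK$.

Put $\Theta a:=\sigma_2\bar a$ for $n=2$ and $\Theta a:=\diag(\sigma_2,\sigma_2)\bar a$ for $n=3$. Suppose first that $\cV=\R I$. For $n=2$, we have $\cA=\HH$, and $\cK$ has the basis $1,i,\Theta,i\Theta$. For $n=3$, we have $\cA\cong\HH\oplus\HH$, and a basis of $\cK$ consists of the same four maps and their products with $\gamma_5$. Now, $\alpha_1,\dots,\alpha_n$ anticommute with $\Theta$ and commute with $\gamma_5$. The matrix $\alpha_0$ anticommutes with $\Theta$ for $n=2$, whereas for $n=3$ it commutes with $\Theta$ and anticommutes with $\gamma_5$. Hence, for each class in \eqref{eq:table}, $\cK$ is generated by $i$ and the maps listed there.

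\subsection{Strong resolvent convergence}
For self-adjoint operators, $H_k\to H$ will always mean the strong resolvent convergence. It is metrizable, so limits of limits are again limits. By \cite[Thms. VIII.21 and VIII.26]{RS}, it is equivalent to the strong convergence of the unitary groups, and also to the strong graph convergence. The latter means that the graph of $H$ consists exactly of the limits of convergent sequences $(\psi_k,H_k\psi_k)$ with $\psi_k\in\Dom H_k$. These limits always form a closed symmetric relation. Therefore, $H_k\to H$ as soon as
\begin{equation}\label{eq:graph}
\text{for every $\psi$ in a core of $H$ there are $\psi_k\to\psi$ with $H_k\psi_k\to H\psi$.}
\end{equation}
In particular, adding a fixed bounded self-adjoint operator preserves the convergence.

\section{Local relativistic interactions}\label{sec:local}

\begin{definition}
A self-adjoint operator $H$ in $L^2(\R^n;\C^N)$ is called \emph{local} if \eqref{eq:Leibniz} holds for all $f\in C_c^\infty(\R^n)$ and $\psi\in\Dom H$. It has \emph{propagation speed at most $C$} if
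\[
\supp\ee^{-itH}\psi\subset\{x\mid\dist(x,\supp\psi)\le C|t|\}\quad(\forall t\in\R,\ \forall\psi\in L^2(\R^n;\C^N)).
\]
\end{definition}

\begin{proposition}\label{prop:nec}
Let $V_k\in L^\infty(\R^n;\cV)$ and $D_0+V_k\to H$. Then $H$ is local and $H-m\alpha_0$ commutes with $\cK$. If $\supp V_k\subset\Sigma_{1/k}$, then also $H\supset S$.
\end{proposition}
\begin{proof}
Given $\psi\in\Dom H$, take $\psi_k\to\psi$ with $(D+V_k)\psi_k\to(H-m\alpha_0)\psi$. The first two claims follow by passing to the graph limit in
\[
(D+V_k)(f\psi_k)=f(D+V_k)\psi_k-i(\alpha\cdot\nabla f)\psi_k,\qquad (D+V_k)K\psi_k=K(D+V_k)\psi_k.
\]
For the last one, note that if $\psi\in\Dom S$, then $V_k\psi=0$ for all large $k$.
\end{proof}

\begin{proposition}\label{prop:causal}
Let $\Sigma$ have Lebesgue measure zero and let $H\supset S$ be self-adjoint. If $\Dom H$ is invariant under multiplication by $C_c^\infty(\R^n)$, or if $H$ has a finite propagation speed, then $H$ is local.
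\end{proposition}
\begin{proof}
In the first case, both sides of the identity in \eqref{eq:Leibniz} are $L^2$-functions. By \eqref{eq:action}, they agree off $\Sigma$, i.e., almost everywhere.

Now, let the speed be at most $C$. Fix $t\ne0$ and a unit vector $\omega$, and let $E_s$ be the multiplication by $\ee^{is\omega\cdot x}$. For compactly supported $\varphi,\psi\in L^2$, the function
\[
g(s):=\langle E_{\bar s}\varphi,\ee^{-itH}E_s\psi\rangle
\]
is entire and bounded by $\|\varphi\|\|\psi\|$ on $\R$. Split $\varphi$ and $\psi$ into finitely many pieces supported in the slabs $j|t|\le\omega\cdot x<(j+1)|t|$, $j\in\Z$. A pair of pieces contributes to $g$ only if their indices differ by at most $C+1$. Hence, $g$ is of exponential type at most $(C+2)|t|$. Bernstein's inequality \cite[Thm. 11.1.2]{Boas} gives $|g'|\le(C+2)|t|\|\varphi\|\|\psi\|$ on $\R$, so
\[
\|E_s^{-1}\ee^{-itH}E_s-\ee^{-itH}\|\le(C+2)|st|\quad(\forall s,t\in\R).
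\]
Since $\psi\in\Dom H$ if and only if $\|\ee^{-itH}\psi-\psi\|=\mathcal O(|t|)$, each $E_s$ preserves $\Dom H$. As in the first case, we get $H(\ee^{i\xi\cdot x}\psi)=\ee^{i\xi\cdot x}(H+\alpha\cdot\xi)\psi$ for all $\xi\in\R^n$. Integrating against the Fourier transform of $f$ and using that $H$ is closed, we obtain \eqref{eq:Leibniz}.
\end{proof}

\begin{example}\label{ex:shell}
Let $\Sigma$ be the boundary of a bounded Lipschitz domain with the outer normal $\nu$. Consider the functions $\psi$ such that $\psi\in H^{1/2}$ and $\cD\psi\in L^2$ on either side of $\Sigma$. They have inner and outer traces $\psi_\pm\in L^2(\Sigma;\C^N)$, see \cite{BHSS}. Put
\[
\Gamma_0\psi:=i(\alpha\cdot\nu)(\psi_+-\psi_-),\qquad\Gamma_1\psi:=\tfrac12(\psi_++\psi_-).
\]
For a measurable function $A:\Sigma\to\cV$, the potential $A\delta_\Sigma$ is described by the condition $\Gamma_0\psi+A\Gamma_1\psi=0$. This condition is preserved by smooth scalar multipliers and, because $i\alpha\cdot\nu=-c_\nu$, also by $\cK$. Hence, whenever it defines an essentially self-adjoint operator, the closure $H_A$ is local and $H_A-m\alpha_0$ commutes with $\cK$.
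\end{example}

\begin{example}\label{ex:nonlocal}
The self-adjoint operator $D_{F,G}$ of \cite{HT} is given by $\Gamma_0\psi+B\Gamma_1\psi=0$, where $B\varphi=F\int_\Sigma G^*\varphi$ is a hermitian finite-rank operator in $L^2(\Sigma;\C^N)$. Suppose that $D_{F,G}$ is local and let $\psi\in\Dom D_{F,G}$. Then $f\Gamma_0\psi$ lies in the finite-dimensional space $\Ran B$ for all $f\in C_c^\infty(\R^n)$, which forces $\Gamma_0\psi=0$. Thus $D_{F,G}\subset D_0$, and the two operators are equal. So $B$ vanishes on the traces of all $H^1$-functions, i.e., $B=0$. Therefore, a non-trivial non-local $\delta$-shell interaction has no finite propagation speed and is not a limit of bounded multiplicative potentials.
\end{example}

\begin{example}\label{ex:point}
Let $V$ be hermitian and locally bounded on $\R^n\setminus\{0\}$. Then every self-adjoint extension $H$ of $(D_0+V)\restriction C_c^\infty(\R^n\setminus\{0\};\C^N)$ is local. Indeed, let $\psi\in\Dom H$ and $g:=f-f(0)$. Choose $\chi_l\in C_c^\infty(\R^n\setminus\{0\};[0,1])$ equal to $1$ for $1/l\le|x|\le l$ and such that $|\nabla\chi_l|\le C/|x|$. By elliptic regularity, $g\chi_l\psi$ is an $H^1$-function with compact support in $\R^n\setminus\{0\}$, so it belongs to $\Dom H$. As $g\nabla\chi_l$ is uniformly bounded, $g\chi_l\psi\to g\psi$ in the graph norm, and \eqref{eq:Leibniz} follows. This covers all realizations of the Coulomb potential of any strength and of the planar Aharonov--Bohm potential.
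\end{example}

Locality will enter the construction of potentials only through the following continuity equation.

\begin{lemma}\label{lem:core}
Let $H$ be local and commute with $\cK$. Then there are compactly supported $\Psi_1,\Psi_2,\ldots\in L^2(\R^n;\cA)$ whose columns span a core of $H$ and such that the functions $H\Psi_l$ are also $\cA$-valued and compactly supported. For every $k$, the block rows $\Psi:=(\Psi_1,\dots,\Psi_k)$ and $\Phi:=H\Psi$ satisfy
\begin{equation}\label{eq:CE}
\sum_{j=1}^n\partial_j(\Psi^*c_j\Psi)=\Psi^*\Phi-\Phi^*\Psi\quad\text{as distributions on }\R^n.
\end{equation}
\end{lemma}
\begin{proof}
The operators $(1+H^2)^{-1}$ and $H(1+H^2)^{-1}$ commute with $\cK$. By \eqref{eq:bicomm}, they map $gI$ to $\cA$-valued functions for every $g\in L^2(\R^n;\R)$. If $g$ runs over a countable dense set, then the complex span of the columns of $(1+H^2)^{-1}(gI)$ is a core of $H$. Multiply these functions by $\chi(\cdot/l)$, $l=1,2,\dots$, where $\chi\in C_c^\infty(\R^n;\R)$ equals $1$ near the origin. In view of \eqref{eq:Leibniz}, the resulting family has the required properties.

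For $f\in C_c^\infty(\R^n;\R)$, the symmetry of $H$ and \eqref{eq:Leibniz} give
\[
\int f\Phi^*\Psi=\int\Psi^*H(f\Psi)=\int f\Psi^*\Phi+\sum_j\int(\partial_jf)\Psi^*c_j\Psi,
\]
which is \eqref{eq:CE}.
\end{proof}

\section{Oscillating potentials}\label{sec:osc}
In this section, $U\subset\R^n$ is a fixed open set.

\subsection{Enlarging the class of potentials}
First, we show that potentials with values in $\cV$ can imitate all potentials with values in $\cA_h$.

\begin{proposition}\label{prop:class}
For every $W\in C_c^\infty(U;\cA_h)$, there are $V_k\in C_c^\infty(U;\cV)$ such that $D+V_k\to D+W$.
\end{proposition}
\begin{proof}
Let $\cW$ be a space of maximal dimension such that $\cV\subset\cW\subset\cA_h$ and the claim holds for all $W\in C_c^\infty(U;\cW)$. We have to show that $\cW=\cA_h$.

\emph{Step 1.} On the torus $\R^n/2\pi\Z^n$, let $\cD^{-1}$ act as $\cD(-\Delta)^{-1}$ on functions of zero mean and as zero on constants. For a $\cW$-valued trigonometric polynomial $Q$, put $Q_1:=Q$ and $Q_{j+1}:=Q\cD^{-1}Q_j$. Since $\cD^{-1}$ is symmetric and preserves $\cA$-valued functions, $\M(Q_j)\in\cA_h$. We claim that, for even $l$,
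\begin{equation}\label{eq:generate}
\M(Q_1)=\dots=\M(Q_{l-1})=0\quad\Longrightarrow\quad B:=\M(Q_l)\in\cW.
\end{equation}
Take $b\in C_c^\infty(U;\R)$ and $\psi\in C_c^\infty(\R^n;\C^N)$. With $\delta:=\eps^{1/l}$, put
\[
V_\eps(x):=\eps^{-1}\delta\, b(x)Q(x/\eps),\qquad
\psi_\eps:=\psi+\sum_{j=1}^l(-\delta b)^j(\cD^{-1}Q_j)(\cdot/\eps)\,\psi.
\]
Then, in $L^2$,
\begin{align*}
\cD\psi_\eps&=\cD\psi+\eps^{-1}\sum_{j=1}^l(-\delta b)^jQ_j(\cdot/\eps)\psi-b^lB\psi+\mathcal O(\delta),\\
V_\eps\psi_\eps&=-\eps^{-1}\sum_{j=1}^l(-\delta b)^jQ_j(\cdot/\eps)\psi+\mathcal O(\delta).
\end{align*}
By \eqref{eq:graph}, $D+W+V_\eps\to D+W-b^lB$ for every bounded hermitian $W$. Replacing $Q(y)$ by $Q(-y)$ changes the sign of $B$. Moreover, every $g\in C_c^\infty(U;\R)$ equals $b_1^l-b_2^l$, where $b_1=\chi(\lambda+g)^{1/l}$ and $b_2=\chi\lambda^{1/l}$ with a constant $\lambda>\max|g|$ and a cut-off $\chi\in C_c^\infty(U;\R)$ equal to $1$ on $\supp g$. So $D+W+gB$, with $W\in C_c^\infty(U;\cW)$, is an iterated limit of operators with potentials in $C_c^\infty(U;\cW)$. The maximality of $\cW$ gives \eqref{eq:generate}.

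\emph{Step 2.} Choosing $l=2$ and $Q(y)=B\cos y_j+B'\sin y_j$, we get
\begin{equation}\label{eq:bracket}
Bc_jB'-B'c_jB\in\cW\quad(\forall B,B'\in\cW,\ j=1,\dots,n).
\end{equation}
Next, we show that $\gamma_5\in\cW$ for $n=3$. Let $Q$ be real, scalar, and such that $Q(y_1,y_2,y_3+\pi)=-Q(y)$. Then $\M(Q_1)=\M(Q_3)=0$. The hermitian matrix $\M(Q_2)$ is a real combination of the anti-hermitian matrices $c_j$, so it vanishes. Similarly, $\M(Q_4)$ is a real combination of the $c_j$ and $c_1c_2c_3$, so $\M(Q_4)=\mu(Q)\gamma_5$ with $\mu(Q)=\frac14\tr(\gamma_5\M(Q_4))$.

If the quartic form $\mu$ vanished for all such $Q$, then so would its polynomial extension to complex $Q$. Take $Q(y)=\sum_{a=1}^4z_a\ee^{i\kappa_a\cdot y}$ with
\[
\kappa_1=(1,0,1),\quad\kappa_2=(-1,0,1),\quad\kappa_3=(1,1,-1),\quad\kappa_4=(-1,-1,-1).
\]
These vectors sum to zero. The symbol of $\cD^{-1}$ is $|\kappa|^{-2}\alpha\cdot\kappa$, and
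\[
\tfrac14\tr\big(\gamma_5(\alpha\cdot\kappa)(\alpha\cdot\kappa')(\alpha\cdot\kappa'')\big)=i\det(\kappa,\kappa',\kappa'').
\]
Hence, the coefficient of $z_1z_2z_3z_4$ in $\mu(Q)$ is $-i\det(\kappa_1,\kappa_2,\kappa_3)=2i$ times
\[
\sum_{\pi\in S_4}\frac{\sgn\pi}{|\kappa_{\pi(1)}|^2\,|\kappa_{\pi(1)}+\kappa_{\pi(2)}|^2\,|\kappa_{\pi(4)}|^2}
=2\Big(\frac12-\frac13\Big)^2\Big(0+\frac15-1\Big)\ne0.
\]
The three terms in the last bracket come from the splittings $12|34$, $13|24$, and $14|23$. By \eqref{eq:generate}, $\gamma_5\in\cW$.

\emph{Step 3.} It suffices to show that $\cW$ is the hermitian part of a real algebra containing $c_1,\dots,c_n$, because such an algebra contains $\cA$.

For $n=2$, \eqref{eq:bracket} with $B'=I$ shows that $\cW$ is invariant under conjugation by $\ee^{tc_1}$ and $\ee^{tc_2}$, and so by $SU(2)$. Thus $\cW$ is either $\R I$, which is the hermitian part of $\HH$, or the space of all hermitian matrices.

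For $n=3$, choose an orthonormal basis in which $\gamma_5=\diag(I,-I)$ and $c_j=\diag(-i\sigma_j,i\sigma_j)$. By \eqref{eq:bracket} with $B'=\frac12(I\pm\gamma_5)$, the space $\cW$ is invariant under conjugation by $SU(2)\times SU(2)$. Decomposing it into isotypic components, we get
\[
\cW=\left\{\begin{pmatrix}a&b\\b^*&d\end{pmatrix}\ \middle|\ a\in\cW_+,\ d\in\cW_-,\ b\in\mathcal B\right\}.
\]
Here, each of $\cW_\pm$ is the hermitian part of $\HH$ or of $\C^{2\times2}$. The space $\mathcal B\subset\C^{2\times2}=\HH\oplus i\HH$ is invariant under the left and right multiplications by $\HH$, which generate all real linear maps of $\HH$. This leaves three cases.
\begin{itemize}
\item If $\mathcal B=\{0\}$, then $\cW$ is the hermitian part of a block diagonal algebra.
\item If $\mathcal B=\zeta\HH$ with $\zeta\in\C$, $|\zeta|=1$, apply \eqref{eq:bracket} to $\diag(a,d)$ and the off-diagonal matrix with $b=\zeta I$. The upper right block is $-i\zeta(a\sigma_j+\sigma_jd)$, whence $\cW_\pm=\R I$. So $\cW$ is the hermitian part of the algebra $\left(\begin{smallmatrix}\HH&\zeta\HH\\ \bar\zeta\HH&\HH\end{smallmatrix}\right)$.
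\item If $\mathcal B=\C^{2\times2}$, apply \eqref{eq:bracket} to the off-diagonal matrices with $b=I$ and $b=iI$. The result is $2\diag(\sigma_j,\sigma_j)$, so $\cW$ contains all hermitian matrices.\qedhere
\end{itemize}
\end{proof}

\subsection{Electrostatic waveguides}
We will construct a periodic array of waveguides that is almost invisible to long waves, but carries a guided mode of zero energy.

Choose a smooth $b_0:[0,\infty)\to[0,\pi/4]$ that vanishes near $0$, equals $\pi/4$ for large $t$, and satisfies $|b_0'|<1$ and $\int_0^\infty\cos2b_0=\pi/4$. This is possible, because the integral equals $1/2<\pi/4$ for $\min\{t,\pi/4\}$ and grows when the function is shifted to the right. Choose also $w\in C_c^\infty((0,\infty);[0,\pi/8])$ with $|w'|<1$ and $\int\sin2w=\pi/2$. For large $T$, put
\[
b_1:=b_0+w(\cdot-T),\qquad\varrho(t):=\exp\Big(-\int_0^t\sin2b_1\Big).
\]
Then $\int_0^\infty\cos2b_1=-\pi/4$. The contribution of $[0,T]$ to $\int_0^\infty\varrho^2\cos2b_1$ is positive and independent of $T$, and the rest is $\mathcal O(\ee^{-2T})$. So we can fix $T$ such that
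\[
v:=\frac{\int_0^\infty\varrho^2\cos2b_1}{\int_0^\infty\varrho^2}>0,
\]
and then $L$ such that $b_0=b_1=\pi/4$ on $[L,\infty)$.

For $P>4L$, let $\beta$ be the smooth odd $P$-periodic function equal to $b_1(t)$ on $[0,P/4]$ and to $b_0(P/2-t)$ on $[P/4,P/2]$. Put
\[
q:=\beta'+\cos2\beta,\qquad\theta(t):=\int_0^tq,\qquad\rho(t):=\rho(0)\exp\Big(-\int_0^t\sin2\beta\Big).
\]
These functions are $P$-periodic, $\max|q|<2$, and $\rho$ is even and non-constant. We fix $\rho(0)>0$ by $\M(\rho^2)=1$. The odd function $\theta$ vanishes on $[L,P/2-L]$, and so
\begin{equation}\label{eq:dilute}
\theta\text{ is bounded uniformly in $P$},\qquad\big|\{t\in[0,P]\mid\theta(t)\ne0\}\big|\le4L.
\end{equation}
On $[0,P/4]$, we have $\rho/\rho(0)=\varrho$. On $[P/4,P/2]$, we have $\rho/\rho(0)=\mathcal O(\ee^{-P/4})$, and $\cos2\beta$ is non-negative with the integral $\pi/4$. Therefore,
\begin{equation}\label{eq:velocity}
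v_P:=\M(\rho^2\cos2\beta)\xrightarrow{P\to\infty}v,\qquad\M(\rho^{-2}\cos2\beta)>0\ \text{ for large }P.
\end{equation}

Given orthonormal $\nu,\omega\in\R^n$, consider the self-adjoint elliptic operator
\[
\cL:=c_\nu\partial_t+c_\omega\partial_s+q(t)\quad\text{on}\quad\TT:=(\R/P\Z)\times(\R/2\pi\Z)
\]
and the $\cA$-valued functions
\[
\phi_0:=\ee^{\theta(t)c_\nu},\qquad\phi_1:=\rho(t)\,\ee^{\beta(t)c_\nu}\ee^{sc_\omega}.
\]
The matrices $\phi_0$ and $\phi_1/\rho$ are unitary, and $\M(\phi_a^*\phi_b)=\delta_{ab}I$ for $a,b\in\{0,1\}$.

\begin{lemma}\label{lem:cell}
For all large $P$, the following holds.
\begin{enumerate}[(i)]
\item $\Ker\cL=\phi_0\C^N\oplus\phi_1\C^N$.
\item $\M(\phi_1^*c_\xi\phi_1)=v_P(\xi\cdot\omega)c_\omega$ and $\M(\phi_0^*c_\xi\phi_1)=0$ for all $\xi\in\R^n$.
\item The map $Z\mapsto(\M(\phi_a^*Z\phi_b))_{a,b=0}^1$ sends $C^\infty(\TT;\cA_h)$ onto the hermitian elements of $\cA^{2\times2}$.
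\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may treat the frequencies in $s$ separately. At frequency $0$, the equation $c_\nu u'+qu=0$ gives $u\in\phi_0\C^N$. If $u\neq0$ has only frequencies of modulus at least $2$, then
\[
\|(c_\nu\partial_t+c_\omega\partial_s)u\|_{L^2(\TT)}=\|\nabla u\|_{L^2(\TT)}\ge2\|u\|_{L^2(\TT)}>\|qu\|_{L^2(\TT)},
\]
so $\cL u\ne0$. Next,
\[
c_\nu\partial_t\phi_1=-(\beta'+c_\nu\sin2\beta)\phi_1,\qquad c_\omega\partial_s\phi_1=-(\cos2\beta-c_\nu\sin2\beta)\phi_1,
\]
whence $\cL\phi_1=0$. Every function with the frequencies $\pm1$ can be uniquely written as
\[
u=\phi_1a(t)+c_\nu\phi_1b(t)=\rho\,\ee^{\beta c_\nu}\big((a+c_\nu b)\cos s+c_\omega(a-c_\nu b)\sin s\big),
\]
and then
\[
\cL u=\phi_1(2b\sin2\beta-b')+c_\nu\phi_1(a'+2b\cos2\beta).
\]
Thus, $\cL u=0$ means that $b=\rho^{-2}d$ with a constant vector $d$ and $a'=-2\rho^{-2}\cos(2\beta)\,d$. Since $a$ is periodic, \eqref{eq:velocity} gives $d=0$, and $a$ is constant.

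(ii) We have $\M(\rho^2\sin2\beta)=-\M(\rho\rho')=0$. So the mean over $t$ of $\rho^2\ee^{-\beta c_\nu}c_\xi\ee^{\beta c_\nu}$ is $v_Pc_\xi$ for $\xi\perp\nu$, and it is $c_\nu$ for $\xi=\nu$. The mean over $s$ of $\ee^{-sc_\omega}c_\xi\ee^{sc_\omega}$ is $(\xi\cdot\omega)c_\omega$. This proves the first formula. The second one follows by integration over $s$.

(iii) Let a hermitian $X\in\cA^{2\times2}$ be orthogonal to the range with respect to $\operatorname{Re}\tr(X^*Y)$. Testing with $Z:=\sum_{a,b}\phi_aX_{ab}\phi_b^*$, we get $Z=0$. Since $\phi_1$ changes its sign under $s\mapsto s+\pi$, it follows that
\[
\phi_0X_{00}\phi_0^*+\phi_1X_{11}\phi_1^*=0,\qquad\phi_1X_{10}\phi_0^*+\phi_0X_{10}^*\phi_1^*=0.
\]
The first identity gives $|X_{00}|=\rho^2|X_{11}|$, so $X_{00}=X_{11}=0$. The second one says that $hX_{10}$ is anti-hermitian for all $h=\ee^{(\beta(t)-\theta(t))c_\nu}\ee^{sc_\omega}$. As $\beta-\theta$ is not constant, the real span of these $h$ contains $I$, $c_\nu$, $c_\omega$, and $c_\nu c_\omega$. Hence, $X_{10}$ is anti-hermitian and anticommutes with $c_\nu$, $c_\omega$, and $c_\nu c_\omega$. This is only possible for $X_{10}=0$.
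\end{proof}

\subsection{Auxiliary channels}
Fix $k\ge1$ and $\Psi,\Phi\in L^2(\R^n;\C^{N\times kN})$.

\begin{definition}
A \emph{configuration with $p\ge0$ channels} consists of
\begin{enumerate}[(i)]
\item unit vectors $\omega_1,\dots,\omega_p\in\R^n$, no two of which are parallel or orthogonal;
\item a hermitian block matrix $W=(W_{rr'})_{r,r'=0}^p$ with $W_{rr'}\in C_c^\infty(U;\cA)$;
\item a block column $u=(u_r)_{r=0}^p$ with $u_r\in C_c^\infty(\R^n;\C^{N\times kN})$ and $\supp u_r\subset U$ for $r\ge1$.
\end{enumerate}
We associate with it
\[
\mathbf D:=\cD\oplus\bigoplus_{r=1}^pv\,c_{\omega_r}(\omega_r\cdot\nabla),\qquad h:=(\mathbf D+W)u,
\]
and define its \emph{error} as
\[
\|u_0-\Psi\|+\|h_0-\Phi\|+\sum_{r=1}^p\big(\|u_r\|+\|h_r\|\big).
\]
\end{definition}

\begin{proposition}\label{prop:hide}
If there is a configuration with $p\ge1$ channels and an error smaller than $\delta$, then there is one with $p-1$ channels and an error smaller than $\delta$.
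\end{proposition}
\begin{proof}
We will remove the first channel. Below, $a,b\in\{0,1\}$ and $r,r'\in\{2,\dots,p\}$. Put $\omega:=\omega_1$ and choose a unit vector $\nu\perp\omega$ with $\nu\cdot\omega_r\ne0$ for all $r$. Since also $\omega\cdot\omega_r\ne0$, for all $P$ outside a countable set we have
\begin{equation}\label{eq:nonres}
\inf\Big\{\Big|\frac{2\pi j}{P}\,\nu\cdot\omega_r+l\,\omega\cdot\omega_r\Big|\ \Big|\ (j,l)\in\Z^2\setminus\{0\},\ |l|\le1\Big\}>0.
\end{equation}
Fix such a large $P$. For a function $g(x,t,s)$ on $\R^n\times\TT$, we write $g^\eps(x):=g(x,\nu\cdot x/\eps,\omega\cdot x/\eps)$, and $\cD_x$ stands for $\cD$ acting in the first variable only.

Take $\chi\in C_c^\infty(U;[0,1])$ equal to $1$ on $X:=\supp W\cup\supp u_1$, and put
\[
\hat\phi_0:=\ee^{\chi(x)\theta(t)c_\nu},\qquad\cL_\chi:=c_\nu\partial_t+c_\omega\partial_s+\chi(x)q(t),\qquad\psi:=\hat\phi_0u_0+\phi_1u_1.
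\]
For $x\in X$, we have $\hat\phi_0=\phi_0$ and $\cL_\chi=\cL$. Moreover, $\cL_\chi\psi=0$ everywhere. Applying a linear right inverse of the map in Lemma \ref{lem:cell}(iii), we get a smooth $\cA_h$-valued function $Z(x,t,s)$ that vanishes for $x\notin X$ and satisfies $\M(\phi_a^*Z\phi_b)=W_{ab}$. With $Y_r:=\phi_0W_{0r}+\phi_1W_{1r}$, define the new configuration by
\begin{gather*}
\tilde W_{00}:=(\eps^{-1}\chi qI+Z)^\eps,\qquad\tilde W_{0r}=\tilde W_{r0}^*:=Y_r^\eps,\qquad\tilde W_{rr'}:=W_{rr'},\\
\tilde u_0:=(\psi+\eps w_0)^\eps,\qquad\tilde u_r:=u_r+\eps w_r^\eps.
\end{gather*}
The correctors $w_0,w_r$ will be smooth, compactly supported in $x$, and independent of $\eps$. Up to terms of order $\mathcal O(\eps)$ in $L^2$, the components of the new column $\tilde h$ are
\begin{align*}
\tilde h_0&=(\cL_\chi w_0+g_0+g_1)^\eps,\\
\tilde h_r&=(\cL_rw_r+Y_r^*\psi)^\eps+v\,c_{\omega_r}(\omega_r\cdot\nabla)u_r+\sum_{r'}W_{rr'}u_{r'},
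\end{align*}
where $\cL_r:=v\,c_{\omega_r}\big((\nu\cdot\omega_r)\partial_t+(\omega\cdot\omega_r)\partial_s\big)$ and
\[
g_0:=\cD_x(\hat\phi_0u_0),\qquad g_1:=\cD_x(\phi_1u_1)+Z\psi+\sum_rY_ru_r.
\]

Since $\phi_1^*\phi_1=\rho^2I$, the function $Y_r^*\psi$ has only the frequencies $0,\pm1$ in $s$. Its mean is $W_{r0}u_0+W_{r1}u_1$. By \eqref{eq:nonres}, Fourier series give a smooth solution of $\cL_rw_r=\M(Y_r^*\psi)-Y_r^*\psi$ that vanishes for $x\notin X$. With this choice, $\tilde h_r=h_r+\mathcal O(\eps)$.

Next, $g_0$ does not depend on $s$, and $\cL_\chi(\hat\phi_0z)=\hat\phi_0c_\nu\partial_tz$ for $z=z(x,t)$. So an integration in $t$ yields $w_{00}$ with
\[
\cL_\chi w_{00}+g_0=\hat\phi_0\,\M(\hat\phi_0^*g_0).
\]
The function $g_1$ vanishes for $x\notin X$. Inverting $\cL$ on the orthogonal complement of its kernel, we obtain from Lemma \ref{lem:cell}(i) a smooth $w_{01}$ that vanishes for $x\notin X$ and solves
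\[
\cL_\chi w_{01}+g_1=\hat\phi_0\,\M(\phi_0^*g_1)+\phi_1\,\M(\phi_1^*g_1).
\]
Put $w_0:=w_{00}+w_{01}$. By Lemma \ref{lem:cell}(ii) and the choice of $Z$ and $Y_r$,
\[
\tilde h_0=(\hat\phi_0h_0^P+\phi_1h_1^P)^\eps+\mathcal O(\eps),
\]
where
\[
h_0^P:=h_0+\M(\hat\phi_0^*g_0-\cD u_0),\qquad h_1^P:=h_1+(v_P-v)c_\omega(\omega\cdot\nabla)u_1.
\]
The function $\hat\phi_0^*g_0-\cD u_0$ is bounded uniformly in $P$ and vanishes if $\theta(t)=0$ or $x\notin\supp u_0$. Hence, \eqref{eq:dilute} and \eqref{eq:velocity} give $\|h_a^P-h_a\|\to0$ as $P\to\infty$.

Finally, $\|g^\eps\|^2\to\int\M(|g|^2)\dd x$ as $\eps\to0+$ for every continuous $g$ with compact support. Using \eqref{eq:dilute} and $\M(\rho^2)=1$, we arrive at
\begin{align*}
\limsup_{\eps\to0+}\|\tilde u_0-u_0\|&\le\|u_1\|+4\sqrt{L/P}\,\|u_0\|,\\
\limsup_{\eps\to0+}\|\tilde h_0-h_0^P\|&\le\|h_1^P\|+4\sqrt{L/P}\,\|h_0^P\|.
\end{align*}
If we choose first $P$ large and then $\eps$ small, the new error exceeds the old one by as little as we wish.
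\end{proof}

\section{Local approximations}\label{sec:approx}
It remains to produce a configuration with a small error from the continuity equation.

\begin{proposition}\label{prop:config}
Let $U\supset\Sigma$ be open. Let $\Psi,\Phi\in L^2(\R^n;\cA^{1\times k})$ have compact supports, satisfy \eqref{eq:CE}, and obey $\cD\Psi=\Phi$ on $\R^n\setminus\Sigma$. Then there are configurations with arbitrarily small errors.
\end{proposition}
\begin{proof}
\emph{Step 1: the directions.} Let $\mathcal S$ be the real space of anti-hermitian elements of $\cA^{k\times k}$. For a unit vector $\omega$ and $\xi\in\cA^{1\times k}$, put
\[
J(\omega,\xi):=v\,\omega\otimes\xi^*c_\omega\xi\in\R^n\otimes\mathcal S.
\]
By polarization, the span of the matrices $\xi^*c_\omega\xi$ with a fixed $\omega$ contains
\[
\xi^*c_\omega\eta+\eta^*c_\omega\xi=\xi^*(c_\omega\eta)-(c_\omega\eta)^*\xi\quad(\forall\xi,\eta\in\cA^{1\times k}),
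\]
so it equals $\mathcal S$. Also, $J(\omega,c_\nu\xi)=-J(\omega,\xi)$ for a unit vector $\nu\perp\omega$. Hence, there are finitely many $J_r=J(\omega_r,\xi_r)$, $r=1,\dots,p$, whose convex hull contains $0$ in its interior. This property persists when we add further pairs or slightly move the $\omega_r$. We may thus assume that $\sum_r\xi_r^*\xi_r$ is invertible and that no two $\omega_r$ are parallel or orthogonal. Fix numbers $\mu_r>0$ and real linear functionals $\ell_r$ such that
\begin{equation}\label{eq:decomp}
\sum_r\mu_rJ_r=0,\qquad\sum_r\ell_r(R)J_r=R\quad(\forall R\in\R^n\otimes\mathcal S).
\end{equation}

\emph{Step 2: the defect.} The distribution $\Phi-\cD\Psi$ has a compact support in $\Sigma$. Fix $\chi_0,\chi_1,\chi_2\in C_c^\infty(U;[0,1])$ such that $\chi_0=1$ near this support, $\chi_1=1$ near $\supp\chi_0$, and $\chi_2=1$ near $\supp\chi_1$. Let $(\cdot)_\eps$ denote the convolution with a standard mollifier of radius $\eps$, and put
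\[
u_0:=\Psi_\eps,\qquad f_0:=\Phi_\eps,\qquad E_0:=f_0-\cD u_0.
\]
For small $\eps$, we have $\chi_0E_0=E_0$. The Leibniz rule and the mollified equation \eqref{eq:CE} give
\[
E_0^*u_0-u_0^*E_0=\sum_j\partial_j(u_0^*c_ju_0)-(u_0^*f_0-f_0^*u_0)=\sum_j\partial_j\tilde R_j+\tilde Q,
\]
where
\[
\tilde R_j:=u_0^*c_ju_0-(\Psi^*c_j\Psi)_\eps,\qquad\tilde Q:=(\Psi^*\Phi-\Phi^*\Psi)_\eps-(u_0^*f_0-f_0^*u_0).
\]
Multiplying by $\chi_0$, we obtain
\begin{equation}\label{eq:defect}
E_0^*u_0-u_0^*E_0=\dv R+Q,\qquad R_j:=\chi_0\tilde R_j,\quad Q:=\chi_0\tilde Q-\sum_j(\partial_j\chi_0)\tilde R_j.
\end{equation}
The functions $R_j$ and $Q$ are smooth, $\mathcal S$-valued, and supported in $\supp\chi_0$. Since $\Psi,\Phi\in L^2$, they tend to zero in $L^1$ as $\eps\to0+$.

\emph{Step 3: the channels.} Put $\lambda:=C_0(|R|^2+|Q|^2+\eps^2)^{1/2}$, where $C_0$ is independent of $\eps$ and so large that $|\ell_r(R)|\le\mu_r\lambda/2$ for all $r$. Define
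\[
u_r:=\chi_2\big(\mu_r\lambda-\ell_r(R)\big)^{1/2}\xi_r\quad(r=1,\dots,p),\qquad G:=\sum_{r=1}^pu_r^*u_r.
\]
With constants $C$ independent of $\eps$, we have $|u_r|^2\le C\lambda\chi_2^2$, and $G\ge\lambda/C$ wherever $\chi_2=1$. Thus, $f_r:=\frac12u_rG^{-1}Q$, extended by zero outside $\supp Q$, is smooth and satisfies $|f_r|^2\le C|Q|$. Consequently,
\begin{equation}\label{eq:small}
\|u_0-\Psi\|+\|f_0-\Phi\|+\sum_{r=1}^p\big(\|u_r\|+\|f_r\|\big)\to0\quad\text{as }\eps\to0+.
\end{equation}
By \eqref{eq:decomp} and $Q^*=-Q$,
\[
\sum_{r=1}^pv\,\omega_r\otimes u_r^*c_{\omega_r}u_r=-R,\qquad\sum_{r=1}^p(u_r^*f_r-f_r^*u_r)=Q.
\]
Form the block columns $u:=(u_r)_{r=0}^p$, $f:=(f_r)_{r=0}^p$, and $E:=f-\mathbf Du$. The last two identities show that $\sum_{r=1}^p(E_r^*u_r-u_r^*E_r)=-\dv R-Q$. Adding \eqref{eq:defect}, we get
\begin{equation}\label{eq:compatible}
E^*u=u^*E.
\end{equation}

\emph{Step 4: the potential.} Near $\supp\chi_1$, the matrix $u^*u\ge G$ is invertible. Its inverse is a real polynomial in $u^*u$, so $u^+:=(u^*u)^{-1}u^*$ has blocks in $\cA$. Put
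\[
W:=\chi_1\big(Eu^++(Eu^+)^*-(u^+)^*E^*u\,u^+\big).
\]
Its blocks belong to $C_c^\infty(U;\cA)$, it is hermitian by \eqref{eq:compatible}, and $Wu=\chi_1E$. Hence,
\[
(\mathbf D+W)u=f-(1-\chi_1)E.
\]
Outside $\supp\chi_0$, we have $E_0=0$ and, for $r\ge1$, $f_r=0$ and $u_r=(C_0\mu_r\eps)^{1/2}\chi_2\xi_r$. So $\|(1-\chi_1)E\|=\mathcal O(\eps^{1/2})$. Together with \eqref{eq:small}, this shows that the error tends to zero.
\end{proof}

Putting the pieces together, we obtain the announced description of all limits.

\begin{theorem}\label{theo:main}
Let $n\in\{2,3\}$, let $\Sigma\subset\R^n$ be non-empty and closed, and let $\cV$ be a real linear space of hermitian $N\times N$ matrices that contains $I$. For a self-adjoint operator $H$ in $L^2(\R^n;\C^N)$, the following are equivalent.
\begin{enumerate}[(i)]
\item There are $V_k\in C_c^\infty(\Sigma_{1/k};\cV)$ such that $D_0+V_k\to H$ in the strong resolvent sense.
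\item $H$ is local, $H\supset S$, and $H-m\alpha_0$ commutes with all symmetries of $\cV$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:nec}, (i) implies (ii). Assume (ii). Subtracting the bounded operator $m\alpha_0$, we may take $m=0$. Let $\Psi_1,\Psi_2,\dots$ be as in Lemma \ref{lem:core}. Given $k$, put $U:=\Sigma_{1/k}$, $\Psi:=(\Psi_1,\dots,\Psi_k)$, and $\Phi:=H\Psi$. In view of \eqref{eq:action} and \eqref{eq:CE}, Proposition \ref{prop:config} gives a configuration with an error smaller than $1/k$. By Proposition \ref{prop:hide}, we can remove its channels one by one. We end up with $W_k\in C_c^\infty(\Sigma_{1/k};\cA_h)$ and a smooth compactly supported $u^{(k)}$ such that
\[
\|u^{(k)}-\Psi\|+\|(D+W_k)u^{(k)}-H\Psi\|<1/k.
\]
The columns of $\Psi_1,\Psi_2,\dots$ span a core of $H$, so $D+W_k\to H$ by \eqref{eq:graph}. Finally, fix a metric for the strong resolvent convergence. By Proposition \ref{prop:class}, there is $V_k\in C_c^\infty(\Sigma_{1/k};\cV)$ such that the distance between $D+V_k$ and $D+W_k$ is less than $1/k$.
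\end{proof}

\begin{corollary}\label{cor:causal}
Let $\Sigma$ be a closed set of Lebesgue measure zero and let $H$ be a self-adjoint extension of $S$. Then the following are equivalent.
\begin{enumerate}[(i)]
\item $D_0+V_k\to H$, where each $V_k$ is a sum of an electrostatic, a Lorentz scalar, and a magnetic potential of class $C_c^\infty(\Sigma_{1/k})$.
\item $H$ has propagation speed at most $1$.
\item $H$ has a finite propagation speed.
\item $\Dom H$ is invariant under multiplication by $C_c^\infty(\R^n)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the class of potentials in (i), the symmetries are just the complex scalars. So (i) is equivalent to locality by Theorem \ref{theo:main}, and it implies (iv). The operators $D_0+V_k$ have propagation speed at most $1$ by the energy estimate for symmetric hyperbolic systems \cite{Che}. This bound survives the strong convergence of the unitary groups, so (i) implies (ii), and hence (iii). Each of (iii) and (iv) implies locality by Proposition \ref{prop:causal}.
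\end{proof}

\begin{example}
Every operator $H_A$ from Example \ref{ex:shell} is a limit of smooth $\cV$-valued potentials concentrating on $\Sigma$. This holds for Lipschitz $\Sigma$ and measurable $A$, including critical and confining couplings, under the sole assumption of essential self-adjointness. Likewise, taking $\Sigma=\R^n$, all operators from Example \ref{ex:point} are limits of Dirac operators with smooth potentials.

One may also change the type of the field. The choice $A=2\alpha_0$ gives the MIT bag boundary condition on both sides of $\Sigma$, and the operator is self-adjoint already on the domain described in Example \ref{ex:shell}, see \cite{BHSS,BKMP}. For $n=2$, it is a limit of purely electromagnetic potentials. Now, let $K=\Theta$ for $n=2$ and $K=\gamma_5$ for $n=3$. As $K$ anticommutes with $\alpha_0$, both $\psi$ and $K\psi$ satisfy the transmission condition only if $\Gamma_0\psi=\Gamma_1\psi=0$. If $K$ preserved $\Dom H_A$, then $H_A$ would be a proper restriction of $D_0$, which is impossible. By Proposition \ref{prop:nec}, no sequence of bounded electrostatic potentials in the plane, and no sequence of bounded electromagnetic potentials in $\R^3$, produces this operator.
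\end{example}

\begin{remark}
The renormalization of the coupling constants can be avoided with multiplicative potentials, too. In Theorem \ref{theo:main}(i), one may require that $V_k$ converge to any prescribed $\cV$-valued distribution $T$ with compact support in $\Sigma$. Indeed, take $s>n/2$ with $T\in H^{-s}$ and approximate $T-V_k$ in $H^{-s}$, up to $1/k$, by a finite sum of $\cV$-valued point masses in $\Sigma_{1/k}$. Add to $V_k$ a mollification of this sum. The test functions vanishing near finitely many points are dense in $H^1(\R^n)$. So, by \eqref{eq:graph}, the modified operator tends to $D_0+V_k$ as the radius of the mollifier tends to zero, and it remains to choose this radius small enough for each $k$.
\end{remark}

\begin{remark}
The potentials constructed above oscillate on several scales, and the proof gives no rate of convergence. The strong resolvent convergence in Theorem \ref{theo:main} cannot be replaced by the norm resolvent convergence. By the Weyl theorem, a norm resolvent limit of $D_0+V_k$ has the same essential spectrum as $D_0$. However, for $m\ne0$, critical $\delta$-shell interactions on smooth closed curves are local and have an additional point of the essential spectrum in the gap \cite{BHOP}.
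\end{remark}

\end{document}
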